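\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{The exact width of Devron pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when, and after how many steps, a layer of $-1$'s reappears in the doubly periodic $Y$-system. It does so exactly when a conserved product $\rho$ is a root of unity. The generic number of steps is then $nr-1$, where $n$ is the index of the periodicity lattice and $r$ is the order of $\rho$. For $\rho=1$ this shows that Glick's upper bound is sharp for every lattice. We also prove Glick's conjecture on Schubert flips of lines in $3$-space, including the exact number of steps.
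\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Start a birational map at a state where its inverse is badly singular. For a number of integrable maps, the orbit looks generic for a while and then lands on an equally bad singularity of the map itself. M.~Glick \cite{G} named this the \emph{Devron property}, and called the number of steps between the two singularities the \emph{width}. The prototype is R.~Schwartz's theorem \cite{S} that the pentagram map eventually carries a closed axis-aligned polygon to one whose vertices lie on two lines.

The central result of \cite{G} concerns the $Y$-system
\begin{equation}\label{eqY}
Y_{i,j,k+1}Y_{i,j,k-1}=\frac{(1+Y_{i,j-1,k})(1+Y_{i,j+1,k})}{(1+Y_{i-1,j,k}^{-1})(1+Y_{i+1,j,k}^{-1})},
\qquad i+j+k\text{ odd}.
\end{equation}
Suppose each layer $(Y_{i,j,k})_{i,j}$ is doubly periodic, with $n$ entries in a fundamental domain. The product of these entries, divided by the same product for the preceding layer, is a conserved quantity $\rho$. Glick proved that if $\rho=1$, then a layer of $-1$'s reappears after at most $n-1$ steps. His experiments indicated that $n-1$ is the exact width, and that the property fails without a condition on $\rho$. We give the complete answer.

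\begin{thm}\label{thmA}
Fix any periodicity lattice, of index $n$, and any $\rho\in\C^*$. If $\rho$ is a root of unity of order $r$, then the $Y$-system has the Devron property on the level set of $\rho$, with width exactly $nr-1$. Otherwise a layer of $-1$'s never reappears.
\end{thm}

The upper bound $nr-1$ can also be obtained by applying Glick's theorem to a sublattice. What is new is the matching lower bound and the converse. It follows that $n-1$ is the exact width for twisted axis-aligned $n$-gons under the pentagram map and its higher dimensional versions.

Later work has supplied more instances of the property. Z.~Yao \cite{Y} located the point of collapse for axis-aligned polygons. N.~Affolter, B.~de~Tili\`ere and P.~Melotti \cite{ATM1,ATM2} proved the property for the dSKP recurrence and for nine geometric systems governed by it. They point out that their step counts are upper bounds. They also settle the first two of the three conjectures that close \cite{G}, and record the third as open.

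That conjecture concerns cyclic sequences $L_1,\dots,L_{2n}$ of lines in projective $3$-space in which $L_p$ meets $L_{p\pm1}$ and $L_{p\pm3}$. A \emph{Schubert flip} replaces $L_p$ by the other transversal of these four lines. A step of the dynamics flips all the even lines or all the odd lines, alternately.

\begin{thm}[{\cite[Conjecture 9.3]{G}}]\label{thmB}
Let $n\ge6$ and $L_2=L_4=\dots=L_{2n}$, and begin by flipping the even lines. For generic odd lines the first $2n-7$ steps are defined. Whenever they are defined, the $n$ lines produced by the last step coincide. Generically this happens at no earlier step.
\end{thm}

For $n=5$ the lines coincide after two steps rather than three. This is Schl\"afli's double six theorem, so Theorem \ref{thmB} can be read as its counterpart for longer cycles. The flips discretize the flecnode transformation of ruled surfaces \cite{W}. Our proof attaches to an orbit a flat connection with a spectral parameter, and follows the degree of one flat section. This use of polynomial sections is borrowed from the theory of discrete isothermic nets \cite{BHRS}. Other termination phenomena for nets in quadrics are studied in \cite{BF}.

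Section \ref{secDef} recalls the definition of a Devron pair. Section \ref{secMat} computes the rank of matrices with periodic double ratios, and Section \ref{secY} deduces Theorem \ref{thmA}. Section \ref{secPent} treats pentagram maps. Section \ref{secFlip}, which is independent of Sections \ref{secMat}--\ref{secPent}, proves Theorem \ref{thmB}.

\section{Main definition}\label{secDef}
\begin{defin}[\cite{G}]
Subsets $U,V$ of the state space of a birational map $F$ form a \emph{Devron pair of width $M$} if
\begin{itemize}
\item an iterate of $F^{-1}$ is singular on $U$, and an iterate of $F$ is singular on $V$;
\item $F^M(U)\subseteq V$ and $F^{-M}(V)\subseteq U$, wherever these maps are defined;
\item for generic $x\in U$, $F^M$ is defined at $x$ and $F^{-M}$ at $F^M(x)$.
\end{itemize}
\end{defin}

We allow $M=0$. The last condition will be checked in a strong form: generically, each of the $M$ steps is defined and invertible. Both of our systems have a time reversal symmetry exchanging $U$ and $V$, so it suffices to work in the forward direction.

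\section{Matrices with periodic double ratios}\label{secMat}
Let $\Lambda\subseteq\Z^2$ have index $n$. It has a basis $(a,0),(e,d)$ with $a,d>0$ and $ad=n$. The \emph{double ratios} of a matrix $C=(c_{s,t})_{s,t\in\Z}$ with nonzero complex entries are
\[
x_{s,t}=\frac{c_{s+1,t}\,c_{s,t+1}}{c_{s,t}\,c_{s+1,t+1}}.
\]
They can be prescribed arbitrarily in $\C^*$, and they determine $C$ up to rescaling rows and columns. Assume that they are $\Lambda$-periodic. Let $\rho$ be their product over $\Z^2/\Lambda$, and let $r\le\infty$ be the multiplicative order of $\rho$.

\begin{prop}\label{propRank}
If $r=\infty$, then $C$ has infinite rank. If $r<\infty$, then the rank of $C$ is a multiple of $r$ and is at most $nr$. For each $\Lambda$ and each such $\rho$, the value $nr$ is attained.
\end{prop}

\begin{proof}
Rescale the rows so that column $0$ consists of $1$'s. Translating $C$ by an element of $\Lambda$ preserves its double ratios. Hence there are nonzero scalars with
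\[
c_{s+a,t}=\beta_tc_{s,t},\qquad c_{s,t+d}=\gamma_s\delta_t\,c_{s-e,t}.
\]
The product of the $x_{s,t}$ over an $a\times d$ rectangle telescopes, giving $\beta_{t+d}=\beta_t/\rho$.

Let $E_\beta$ be the $a$-dimensional space of sequences with $f(s+a)=\beta f(s)$. These spaces are linearly independent, and column $t$ lies in $E_{\beta_t}$. The invertible operator $(Tf)(s)=\gamma_sf(s-e)$ sends column $t$ to a nonzero multiple of column $t+d$. So it maps the span of the columns in $E_\beta$ onto the span of the columns in $E_{\beta/\rho}$. The $\beta_t$ fill out at most $d$ cosets of the group generated by $\rho$. This proves all but the last assertion.

Now let $r<\infty$. Choose nonzero $\gamma_s$ with $\gamma_{s+a}=\gamma_s/\rho$ and define $T$ as before, so that $TE_\beta=E_{\beta/\rho}$. We claim that for generic such $\gamma$, the operator $T^r$ has distinct eigenvalues on each $E_\beta$.

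Put $g=\gcd(a,re)$. In the basis of sequences supported on one residue class modulo $a$, the matrix of $T^r$ is monomial. It has $g$ cycles of length $a/g$, indexed by $s$ modulo $g$. The product of the entries along cycle $s$ is $\beta^{-re/g}w_s$, where
\[
w_s=\prod_{i=0}^{ra/g-1}\gamma_{s-ie}.
\]
We need these $g$ products to be distinct. Put $g_0=\gcd(a,e)$ and $h=g/g_0=\gcd(a/g_0,r)$. The ratio $w_{s+e}/w_s=\rho^{-(r/h)(e/g_0)}$ has order exactly $h$. So the $h$ cycles $s,s+e,\dots,s+(h-1)e$ in one class modulo $g_0$ have distinct products. Multiplying $\gamma_s$ by a generic constant depending on $s$ modulo $g_0$ separates the different classes. This proves the claim.

Choose $\beta_0,\dots,\beta_{d-1}$ in distinct cosets of the group generated by $\rho$. Choose $f_t\in E_{\beta_t}$ nowhere zero and cyclic for $T^r$; a generic vector will do. Let column $t+md$ of $C$ be $T^mf_t$, for $0\le t<d$ and $m\in\Z$. The double ratios are $\Lambda$-periodic with product $\rho$. The columns span $dr$ distinct spaces $E_\beta$, so the rank is $adr=nr$.
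\end{proof}

Write $\Delta^k_{s,t}=\det(c_{s+i,t+j})_{0\le i,j<k}$, with $\Delta^0_{s,t}=1$. The next fact is standard.

\begin{lem}\label{lemTame}
If every $\Delta^k_{s,t}$ is nonzero and every $\Delta^{k+1}_{s,t}$ is zero, then $C$ has rank $k$.
\end{lem}

\begin{proof}
Restrict to $k+1$ consecutive rows. Any $k$ consecutive columns are independent and any $k+1$ are dependent, so all columns lie in one $k$-dimensional space. Thus any $k+1$ consecutive rows of $C$ are dependent, while any $k$ are independent. It follows that $k$ consecutive rows span all the others.
\end{proof}

\begin{cor}\label{corMinors}
Fix $\rho$ and a finite $k\le nr$. For generic periodic double ratios with product $\rho$, all $\Delta^k_{s,t}$ are nonzero.
\end{cor}

\begin{proof}
The possible double ratios form an irreducible variety $(\C^*)^{n-1}$, preserved by translations of $\Z^2$. The vanishing of $\Delta^k_{s,t}$ depends only on the double ratios and on $(s,t)$ modulo $\Lambda$. Let $k$ be minimal such that some $\Delta^k_{s,t}$ vanishes identically, if there is one. By translation they all do. By Lemma \ref{lemTame} the rank is generically $k-1$, and hence always at most $k-1$. Proposition \ref{propRank} gives $k>nr$.
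\end{proof}

\section{$Y$-systems}\label{secY}
A state consists of two consecutive layers of nonzero numbers $Y_{i,j,k}$, with $i+j+k$ even. Each layer is periodic under $\{(s+t,t-s):(s,t)\in\Lambda\}$. A step is defined when the later layer has no entry $-1$. Multiplying \eqref{eqY} over a fundamental domain shows that $\rho$ is conserved.

Among the states with a given $\rho$, let $U_\rho$ be those whose earlier layer consists of $-1$'s, and $V_\rho$ those whose later layer does. The following is the precise form of Theorem \ref{thmA}.

\begin{thm}\label{thmY}
Let $r\le\infty$ be the order of $\rho$.
\begin{enumerate}
\item If $r<\infty$, then $U_\rho,V_\rho$ is a Devron pair of width exactly $nr-1$.
\item If any point of $U_\rho$ is carried into $V_\rho$ by $N$ defined steps, then $r$ is finite, $r$ divides $N+1$, and $N+1\le nr$.
\item If $r=\infty$, then any given number of steps is defined at a generic point of $U_\rho$.
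\end{enumerate}
\end{thm}

\begin{proof}
Let $Y_{i,j,-1}=-1$, and take $C$ with double ratios $x_{s,t}=-Y_{s+t,t-s,0}$. Their product is $\rho$. We use the determinantal solution of \cite[Section 5]{G} in the form
\begin{equation}\label{eqSol}
Y_{s+t+k,\,t-s,\,k}=-\frac{\Delta^{k+1}_{s+1,t}\Delta^{k+1}_{s,t+1}}{\Delta^{k+1}_{s,t}\Delta^{k+1}_{s+1,t+1}}.
\end{equation}
This is correct for $k=-1,0$. If $Y$ denotes the right side, the Desnanot--Jacobi identity gives
\begin{equation}\label{eqDJ}
1+Y=\frac{\Delta^{k+2}_{s,t}\Delta^k_{s+1,t+1}}{\Delta^{k+1}_{s,t}\Delta^{k+1}_{s+1,t+1}},\qquad
1+Y^{-1}=-\frac{\Delta^{k+2}_{s,t}\Delta^k_{s+1,t+1}}{\Delta^{k+1}_{s+1,t}\Delta^{k+1}_{s,t+1}}.
\end{equation}
Substitute these into the right side of \eqref{eqY}. The minors of size $k+1$ cancel, leaving the product of the expressions \eqref{eqSol} for layers $k+1$ and $k-1$. So \eqref{eqSol} holds as long as the steps are defined.

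By \eqref{eqDJ} and induction, the first $N$ steps are defined exactly when all consecutive minors of size at most $N+1$ are nonzero. In that case, layer $N$ consists of $-1$'s exactly when all those of size $N+2$ vanish. By Lemma \ref{lemTame} this means that $C$ has rank $N+1$. Now (2) follows from Proposition \ref{propRank}, and (3) from Corollary \ref{corMinors}. The two results together show that for $r<\infty$ a generic point of $U_\rho$ reaches $V_\rho$ after exactly $nr-1$ steps. These steps are invertible, since layers $0,\dots,nr-2$ contain no $-1$. Finally, the symmetry $k\mapsto-k$ of \eqref{eqY} exchanges $U_\rho$ with $V_{1/\rho}$, and $1/\rho$ also has order $r$.
\end{proof}

\section{The pentagram map and generalizations}\label{secPent}
Let $d\ge2$. The map $T_d$ of \cite{GSTV} acts on corrugated twisted $n$-gons $A$ in $\mathbb{RP}^d$ by intersecting consecutive diagonals $A_iA_{i+d}$. The map $T_2$ is the pentagram map. A polygon is \emph{axis-aligned} if its sides pass cyclically through $d$ points. It is \emph{dual axis-aligned} if its vertices lie cyclically on $d$ concurrent lines.

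We use the following dictionary from \cite[Section 6]{G}. Each diagonal of $T_d^k(A)$ carries four points: its two ends and two vertices of $T_d^{k+1}(A)$. Their negated cross ratios form layer $k$ of a solution of \eqref{eqY}, with $\Lambda=\langle(d,1),(n,0)\rangle$ and $\rho=1$. The polygon $T_d^k(A)$ is axis-aligned exactly when layer $k-1$ consists of $-1$'s, and dual axis-aligned exactly when layer $k$ does.

\begin{cor}
For every $d\ge2$, the Devron pair of axis-aligned and dual axis-aligned twisted $n$-gons has width exactly $n-1$.
\end{cor}

\begin{proof}
By Theorem \ref{thmY}, it suffices to realize a Zariski dense set of initial layers. Take nonzero $n$-periodic real numbers $\kappa_i$, and extend a basis $A_0,\dots,A_d$ of $\mathbb R^{d+1}$ by
\[
A_{i+d+1}-A_{i+d}=\kappa_i(A_{i+1}-A_i).
\]
This defines an axis-aligned twisted $n$-gon. The diagonal $A_iA_{i+d}$ meets the adjacent diagonals at $A_{i+d}-\kappa_{i-1}A_i$ and $A_{i+d}-\kappa_iA_i$. The cross ratio is $\kappa_i/\kappa_{i-1}$, and these ratios take all real values with product $1$.
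\end{proof}

\section{Schubert flips}\label{secFlip}
\subsection{Layers of lines}
We work over $\C$; the real case follows because real configurations are Zariski dense. A line is represented by a null vector of $\V=\bigwedge^2\C^4$ with its nondegenerate symmetric form $\pr{\cdot}{\cdot}$. Two lines meet exactly when their vectors are orthogonal.

Record an orbit as an array $\ell_{p,k}$, with $p\equiv k\pmod 2$, that is $2n$-periodic in $p$. The lines with a fixed $k$ form \emph{layer $k$}. Layer $0$ is constant, equal to $L$, and layer $1$ consists of lines meeting $L$. Put
\[
\Pi_{p,k}=\spn(\ell_{p\pm1,k},\ell_{p\pm3,k}).
\]
Step $k$ replaces $\ell_{p,k-1}$ by the other null line $\ell_{p,k+1}$ of $\Pi_{p,k}^\perp$. Each $\ell_{p,k}$ meets its eight \emph{neighbors} $\ell_{p\pm1,k\pm1}$ and $\ell_{p\pm3,k\pm1}$.

Call layer $k$ \emph{skew} if no $\ell_{p,k}$ meets $\ell_{p+2,k}$ or $\ell_{p+4,k}$. Three consecutive lines then span a nondegenerate $3$-space. Call the layer \emph{regular} if moreover every $\Pi_{p,k}$ is a nondegenerate $4$-space. Step $k$ is then defined and invertible, and $\pr{\ell_{p,k-1}}{\ell_{p,k+1}}\ne0$.

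Split $\V=\C L\oplus\C^4\oplus\C L^*$, where $L^*$ is null, $\pr L{L^*}=1$, and $\C^4$ is their orthogonal complement. Write the form on $\C^4$ as a dot product. The lines of layer $1$ are
\[
\ell_j=v_j-h_jL\qquad(j\in\Z),
\]
with $v_j\in\C^4$ null. In a suitable basis $v_j=(1,\xi_j,\zeta_j,\xi_j\zeta_j)$, and the $3n$ numbers $\xi_j,\zeta_j,h_j$ are free coordinates. Call the data \emph{general} if these numbers are algebraically independent over $\mathbb Q$. General data are dense in the classical topology.

\begin{prop}\label{propMain}
For $n\ge6$ there are general data for which layers $1,\dots,2n-7$ are regular and layer $2n-6$ is constant.
\end{prop}

This implies Theorem \ref{thmB}. Indeed, flips are rational maps defined over $\mathbb Q$, and the initial data form an irreducible family. Regularity is a Zariski open condition. Constancy of layer $2n-6$ becomes an identity, valid wherever the flips are defined. Since flips are involutions, we obtain a Devron pair of width $2n-7$.

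From now on the data are general unless stated otherwise. Shifting or reversing the index $p$ permutes the coordinates. So an algebraic condition over $\mathbb Q$ that holds at one position also holds at every shifted or reflected position. Layer $1$ is regular.

\begin{lem}\label{lemSkew}
If layers $1,\dots,k$ are regular, then layer $k+1$ is constant or skew.
\end{lem}

\begin{proof}
Assume it is not constant, so that consecutive lines are distinct. Two consecutive lines lie in the orthogonal complement of three consecutive lines of layer $k$. This is a nondegenerate $3$-space, in which distinct null lines are never orthogonal.

Suppose $\ell_{p-2,k+1}$ meets $\ell_{p+2,k+1}$. Both are transversals of the skew lines $\ell_{p\pm1,k}$, so they share a point on one of them. By reflection they also share a point on the other, and hence coincide. This line lies in $\Pi_{p,k}^\perp$ and differs from $\ell_{p,k+1}$, so it is $\ell_{p,k-1}$. As this holds for all $p$, we get $\ell_{p-4,k-1}=\ell_{p-2,k+1}=\ell_{p,k-1}$. For $k\geq2$ this contradicts skewness, and for $k=1$ it makes layer $2$ constant.
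\end{proof}

\subsection{A flat connection}
Let $\lambda$ be an indeterminate. Consider pairs $\Phi=(\Phi^0,\Phi^1)$ of vectors in $\V\otimes\C(\lambda)$, with superscripts read modulo $2$. Equip them with the quadratic form
\[
Q(\Phi)=\pr{\Phi^0}{\Phi^0}+\pr{\Phi^1}{\Phi^1}-2\lambda\pr{\Phi^0}{\Phi^1}
\]
and its polarization $Q(\cdot,\cdot)$. For a line $A$ in layer $k$, let $\hat A$ be the pair whose component $k+1$ is $A$ and whose component $k$ is zero. Then
\begin{equation}\label{eqHat}
Q(\Phi,\hat A)=\pr{\Phi^{k+1}-\lambda\Phi^k}{A}.
\end{equation}

Suppose layers $1,\dots,s$ are regular and layer $s+1$ is skew. For $1\le k\le s$, \emph{strip $k$} consists of the \emph{edges} $\{\ell_{p,k},\ell_{p\pm1,k+1}\}$. These edges form part of a square grid. For an edge $\{A,B\}$, the vectors $\hat A,\hat B$ span an isotropic plane. Attach to the edge the $8$-dimensional quadratic space
\[
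H_{AB}=\spn(\hat A,\hat B)^\perp/\spn(\hat A,\hat B).
\]
If $\{A,B\}$ and $\{A,B'\}$ are consecutive edges around $A$, then $\pr B{B'}\ne0$, and
\[
\Phi\longmapsto\Phi-\frac{Q(\Phi,\hat B')}{\pr B{B'}}\,\hat B
\]
is an isometry $H_{AB}\to H_{AB'}$, which we call \emph{transport}. It is polynomial in $\lambda$, and its inverse is the transport in the other direction. Two classes correspond exactly when their representatives differ by an element of $\spn(\hat A,\hat B,\hat B')$.

A \emph{section} is a choice of a class on every edge, compatible with all transports.

\begin{lem}
A class on one edge extends uniquely to a section.
\end{lem}

\begin{proof}
We must check that transport around a face, or around an interior vertex, is trivial. On a face, a class has a representative orthogonal to $\hat A$ for all four corners $A$. All four transports fix this representative.

Let $A=\ell_{p,k}$ be an interior vertex. The other ends $B$ of its four edges lie in the nondegenerate $3$-space $T=\spn(\ell_{p-2,k},A,\ell_{p+2,k})^\perp$. Transport around $A$ only adds elements of $T$ to $\Phi^k$. It is therefore determined by its effect on the $T$-component $u$ of $\Phi^k-\lambda\Phi^{k+1}$. On the edge $\{A,B\}$, the vector $u$ is orthogonal to $B$ and defined modulo $B$. Such a class is determined by the scalar $\kappa$ with $u\times B=\kappa B$, where $\times$ is a cross product on $T$. If $u$ is orthogonal to both $B$ and $B'$, then the skew operator $u\times{}$ has opposite eigenvalues on them, because $\pr B{B'}\neq0$. So each of the four transports changes the sign of $\kappa$, and their composite is the identity.
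\end{proof}

A section $\eta$ has a norm $Q(\eta)\in\C(\lambda)$, which can be computed on any edge. Its \emph{value} at a line $A$ of layer $k$ is $\eta(A)=\pr{\Phi^k}A$, where $\Phi$ represents $\eta$ on any edge at $A$. On layer $0$ we set $\eta(L)=\pr{\Phi^0}L$, using any edge of strip $1$. This is well defined, since along that strip $\Phi^0$ changes only by lines meeting $L$. If layer $s+1$ is regular and layer $s+2$ is a constant $L'$, we likewise set $\eta(L')=\pr{\Phi^s}{L'}$, using strip $s$.

\begin{lem}\label{lemInterp}
Let $\Phi$ represent $\eta$ on an edge at a line $A$ of layer $k$. Then $\pr{\Phi^{k+1}}A=\lambda\eta(A)$, and $\pr{\Phi^{k+1}}B=\eta(B)$ for each neighbor $B$ of $A$ at which $\eta$ has a value.
\end{lem}

\begin{proof}
The first equation is \eqref{eqHat}. Around $A=\ell_{p,k}$, the component $\Phi^{k+1}$ changes only by multiples of $A$. This handles $B=\ell_{p\pm1,k\pm1}$, as well as $L$ and $L'$. To reach an edge at $B=\ell_{p\pm3,k\pm1}$, we change $\Phi^{k+1}$ only by multiples of $A$ and $\ell_{p\pm2,k}$. Both are orthogonal to $B$.
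\end{proof}

Let layer $k$ be regular, and let $A$ be a line of layer $k\pm1$ that lies on an edge. Then $A^\perp$ is spanned by $A$ and its four neighbors $B_1,\dots,B_4$ in layer $k$. By Lemma \ref{lemInterp}, for a neighbor $B$ of $A$ in layer $k\pm2$ there are constants $c_i\in\C$ with
\begin{equation}\label{eqRec}
\eta(B)=c_0\lambda\,\eta(A)+\sum_{i=1}^4c_i\,\eta(B_i)
\end{equation}
for every section $\eta$.

\subsection{The first strip}
In this subsection $j$ and $m$ are integers and $i$ is a half-integer. For a sequence $g=(g_j)$, let $y_i(g)\in\C^4$ be the vector with
\[
y_i(g)\cdot v_j=g_j\qquad(|i-j|\le 3/2).
\]
The lines of layer $2$ are $X_i=L^*+x_i-\frac12(x_i\cdot x_i)L$, where $x_i=y_i(h)$. As $n\ge5$ and $h$ is generic, this layer is not constant, so it is skew.

For a quantity indexed by half-integers, write $\bar y_j=\frac12(y_{j+1/2}+y_{j-1/2})$ and $\delta y_j=y_{j+1/2}-y_{j-1/2}$. Let $w_j$ span the orthogonal complement of $v_{j-1},v_j,v_{j+1}$. Then $\delta y_j(g)$ is a multiple of $w_j$, and $\delta x_j$ is a nonzero multiple. Any four consecutive $v_j$ are independent, so $w_{j-1},w_j,w_{j+1}$ is a basis of $v_j^\perp$. Define an operator $R$ on sequences by
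\[
v_j=\sum_{|m-j|\le1}\Gamma_{jm}w_m,\qquad
(Rg)_j=\sum_{|m-j|\le1}\Gamma_{jm}\;w_m\cdot\bar y_m(g).
\]
It depends only on the $v_j$, and it fixes every sequence $(o\cdot v_j)$ with $o\in\C^4$.

\begin{lem}\label{lemStrip}
Taking the values $c=\eta(L)$, $g_j=\eta(\ell_j)$, $f_i=\eta(X_i)$ identifies sections with solutions $(c,g,f)$ of
\begin{equation}\label{eqStrip}
(\lambda^2-R)g=\lambda c\,(R-1)h,\qquad \lambda\,\delta f_j=\bar y_j(g)\cdot\delta x_j.
\end{equation}
For every $i$, with $y_i=y_i(g)$,
\begin{equation}\label{eqQ}
Q(\eta)=\nu_i\cdot\nu_i+(1-\lambda^2)(y_i\cdot y_i+2cf_i),
\end{equation}
where $\nu_i\in\spn(w_{i-1/2},w_{i+1/2})$ is determined by
\begin{equation}\label{eqNu}
\nu_i\cdot w_m=\bigl(\lambda^{-1}\bar y_m-\lambda y_i+c(\bar x_m-x_i)\bigr)\cdot w_m,\qquad m=i\pm\tfrac12.
\end{equation}
\end{lem}

\begin{proof}
A section on strip $1$ amounts to vectors $\Phi^1_i$ modulo $X_i$ and $\Phi^0_j$ modulo $\ell_j$ such that
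\begin{enumerate}
\item $\Phi^1_{j+1/2}-\Phi^1_{j-1/2}\in\spn(X_{j-1/2},X_{j+1/2})$;
\item $\Phi^0_{i+1/2}-\Phi^0_{i-1/2}\in\spn(\ell_{i-1/2},\ell_{i+1/2})$;
\item $\pr{\Phi^1_i}{X_i}=\lambda f_i$ and $\pr{\Phi^0_j}{\ell_j}=\lambda g_j$.
\end{enumerate}
Normalize $\Phi^1_i=y_i+\kappa_iL$. The first half of (3) says $\kappa_i=\lambda f_i-y_i\cdot x_i$. Condition (1) says that $\delta y_j$ is parallel to $w_j$ and that $\delta\kappa_j=-\delta y_j\cdot\bar x_j$. Equivalently, $y_i=y_i(g)$ and the second equation of \eqref{eqStrip} holds.

The space in (2) is the orthogonal complement of $L,X_{i-1},X_i,X_{i+1}$. So (2) says that $\Phi^0_j$ pairs to $c$ with $L$, and to $f_i$ with each of the four $X_i$ having $|i-j|\le3/2$. These five vectors form a basis of $\ell_j^\perp$, so the conditions define $\Phi^0_j$ uniquely modulo $\ell_j$. Write $\Phi^0_j=cL^*+u_j+\kappa'_jL$. Taking differences gives $(u_j-c\bar x_m)\cdot\delta x_m=\delta f_m$, that is,
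\[
u_j\cdot w_m=(\lambda^{-1}\bar y_m+c\bar x_m)\cdot w_m\qquad(|m-j|\le1).
\]
Hence $u_j\cdot v_j=(R(\lambda^{-1}g+ch))_j$. The second half of (3) reads $u_j\cdot v_j-ch_j=\lambda g_j$, which is the first equation of \eqref{eqStrip}.

Finally, expand $Q$ on the edge $\{\ell_j,X_i\}$, using the value of $\kappa_i$ and
\[
\kappa_j'=f_i-u_j\cdot x_i+\tfrac12c\,x_i\cdot x_i.
\]
The result is \eqref{eqQ} with $u_j-cx_i-\lambda y_i$ in place of $\nu_i$. This vector is orthogonal to the null vector $v_j$, and it equals $\nu_i$ modulo $v_j$.
\end{proof}

The proof uses only that layer $1$ is regular and that all $\delta x_j\neq0$. It remains valid when $\lambda$ is a nonzero complex number. Let $\psi$ be the section with $c=0$, $g=0$ and $f=1$. By \eqref{eqQ},
\begin{equation}\label{eqPsi}
Q(\psi)=0,\qquad Q(\psi,\eta)=(1-\lambda^2)\,\eta(L).
\end{equation}

\subsection{The spectrum of $R$}
Let $\mu\ne0,1$ and specialize $\lambda=\sqrt\mu$. Then $Q$ is nondegenerate. By Lemma \ref{lemStrip} and \eqref{eqPsi}, the quotient $\psi^\perp/\psi$ is the space $E_\mu$ of all sequences with $Rg=\mu g$, periodic or not. So $E_\mu$ has dimension $6$ and carries the nondegenerate form
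\[
q_\mu(g)=\nu_i\cdot\nu_i+(1-\mu)\,y_i\cdot y_i,
\]
where $c=0$ in \eqref{eqNu}. This form does not depend on $h$ or $i$. We also put $q_0(g)=y_{1/2}(g)\cdot y_{1/2}(g)$.

\begin{prop}\label{propSpec}
Let $n\ge6$. For $(v_j)$ in a nonempty open set of the classical topology, $R$ is diagonalizable on $n$-periodic sequences, with the following eigenvalues:
\begin{itemize}
\item $1$, with the $4$-dimensional eigenspace $\{(o\cdot v_j):o\in\C^4\}$;
\item $\lfloor(n-4)/2\rfloor$ eigenvalues other than $0$ and $1$, each of multiplicity $2$;
\item if $n$ is odd, the simple eigenvalue $0$, whose eigenvector satisfies $w_m\cdot\bar y_m=0$ for all $m$.
\end{itemize}
For each eigenvalue $\mu\ne1$, the form $q_\mu$ is not identically zero on the eigenspace.
\end{prop}

We will perturb a symmetric example, chosen by the next lemma. Let
\[
\Xi=\{\cos(m\pi/n): m\text{ odd},\ 0<m\le n\}.
\]

\begin{lem}\label{lemTrig}
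For $n\ge6$ there are $a,b\in\Xi\setminus\{-1\}$ with $a\ne\pm b$ such that the number
\[
t_0=\frac{a^2+ab+b^2-1}{a+b}
\]
is not in $\Xi$, and such that the only solution with $t,t'\in\Xi$ of
\begin{equation}\label{eqTrig}
t^2+tt'+t'^2-1=t_0(t+t')
\end{equation}
is $\{t,t'\}=\{a,b\}$.
\end{lem}

\begin{proof}
Take $a,b=\cos((\sigma\pm\tau)\pi/n)$, as follows. For odd $n$, let $\tau=1$ and let $\sigma$ be the even one of $(n\pm1)/2$. For even $n$, let $\sigma=n/2-1$ and choose $\tau\in\{1,2\}$ with $\sigma+\tau$ odd.

For $n=6$ we have $\Xi=\{0,\pm\sqrt3/2\}$ and $t_0=-1/(2\sqrt3)$. For $n=8$ we have $\Xi=\{\pm\cos\frac\pi8,\pm\sin\frac\pi8\}$ and $t_0\approx-0.653$. These two cases are checked directly, so assume $n\ne6,8$.

A solution of \eqref{eqTrig} has $t+t'\ne0$, since $1\notin\Xi$. Write $t,t'=\cos(\theta_1\pm\theta_2)$, with $\theta_1,\theta_2\in(\pi/n)\Z$. Let $A\ge B>0$ be the numbers $2|\cos\theta_1|$ and $2|\cos\theta_2|$. Then
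\[
2\left|\frac{t^2+tt'+t'^2-1}{t+t'}\right|=|G(A,B)|,\qquad G(A,B)=\frac AB+\frac BA-AB.
\]
For $0<B\le A\le2$ we have $G\ge-2$. Also $G$ is convex in $A$, with $G(B,B)<2$ and $G(2,B)<2/B$.

The pair $a,b$ gives $A_0=2\cos(\tau\pi/n)\ge\sqrt3$ and $B_0=2|\cos(\sigma\pi/n)|$. Here $B_0$ is the least possible value of $B$, and the next possible value satisfies $B_1\ge1.9B_0$. We claim that
\[
G_0:=G(A_0,B_0)>\max(2,\,2/B_1).
\]
For $n=10$, we have $G_0>2.2$ and $B_1>1$. In the other cases $B_0<0.52$, so $G_0>A_0(1-B_0^2)/B_0>1.26/B_0$. This proves the claim.

Thus $|t_0|=G_0/2>1$. Moreover $|G(A,B)|=G_0$ forces $B=B_0$, and then $A=A_0$ by convexity. The pair $(A,B)$ determines $tt'$ and $|t+t'|$, so $\{t,t'\}=\pm\{a,b\}$. The minus sign would replace $t_0$ by $-t_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propSpec}]
We begin with two facts that hold whenever layer $1$ is regular.

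First, every eigenvalue $\mu\ne0,1$ has an eigenspace of even dimension. Indeed, the shift by $n$ is an orthogonal transformation of $E_\mu$, and the eigenspace is its fixed space. That space has even dimension exactly when the determinant is $1$. The determinant is continuous in $\lambda\in\C\setminus\{0,\pm1\}$, and it equals $1$ when $\lambda^2$ is not an eigenvalue. So it is always $1$.

Second, let $n$ be odd. The product of the orthogonal reflections in $w_1,\dots,w_n$ is an element of $O(4)$ of determinant $-1$, so it fixes a nonzero vector. Applying the reflections successively to this vector gives a periodic sequence $y_i$ with $\delta y_m$ parallel to $w_m$ and $w_m\cdot\bar y_m=0$. Then $y_i=y_i(g)$ for a nonzero periodic $g$, and $Rg=0$.

By these facts, it suffices to find one example with the stated multiplicities and nonvanishing forms. Under a small perturbation the double eigenvalues cannot split, and the eigenvalues $1$ and $0$ cannot move. So the eigenspaces and the forms vary continuously.

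Take $a=\cos\alpha$ and $b=\cos\beta$ from Lemma \ref{lemTrig}. Give $\C^4$ the form $\operatorname{diag}(1,1,-1,-1)$, and put
\begin{align*}
v_j&=(\cos j\alpha,\ \sin j\alpha,\ \cos j\beta,\ \sin j\beta),\\
w_j&=\Bigl(-\frac{\sin j\alpha}{\sin\alpha},\ \frac{\cos j\alpha}{\sin\alpha},\ -\frac{\sin j\beta}{\sin\beta},\ \frac{\cos j\beta}{\sin\beta}\Bigr).
\end{align*}
Then $v_j\cdot v_{j+1}=a-b$, $v_j\cdot v_{j+2}=2(a^2-b^2)$ and $w_j\cdot v_{j+2}=2(a-b)$. So layer $1$ is regular. These representatives satisfy $v_{j+n}=-v_j$, so the relevant sequences $g$ are now antiperiodic. They are spanned by $\cos j\theta$ and $\sin j\theta$ with $\cos\theta\in\Xi$.

We have $v_j=\frac12(w_{j-1}-w_{j+1})$. The operator $g\mapsto(w_m\cdot\bar y_m(g))$ has constant coefficients, involves five consecutive terms, and is odd under $j\mapsto-j$. Hence $R$ multiplies $\cos j\theta$ and $\sin j\theta$ by $\phi(\cos\theta)$, where $\phi(t)$ is $1-t^2$ times a linear polynomial. From $\phi(a)=\phi(b)=1$ we find
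\[
\phi(t)=\frac{a+b}{(1-a^2)(1-b^2)}\,(1-t^2)(t-t_0).
\]
Equation \eqref{eqTrig} expresses $\phi(t)=\phi(t')$ when $t\ne t'$, and $\phi'(t)=0$ when $t=t'$. So Lemma \ref{lemTrig} gives the required multiplicities.

Let $\mu=\phi(\cos\theta)\ne0,1$ be an eigenvalue. The shift by $1$ preserves $q_\mu$. Since $\phi'(\cos\theta)\ne0$, its eigenvalues $\exp(\pm\sqrt{-1}\,\theta)$ on $E_\mu$ are simple. Therefore $q_\mu$ is nondegenerate on the span of the two eigenvectors.

For odd $n$ and $\mu=0$, the eigenvector is $g_j=(-1)^j$. Shift indices so that the four equations for $y$ are centered at $0$. The solution is
\[
y=\frac{\pm1}{a-b}\Bigl(0,\ \frac{1+b}{\sin(\alpha/2)},\ 0,\ \frac{1+a}{\sin(\beta/2)}\Bigr),
\]
and hence
\[
q_0(g)=\frac{2(a+b)(1+t_0)}{(a-b)(1-a)(1-b)}.
\]
This is nonzero because $-1\in\Xi$ and $t_0\notin\Xi$.
\end{proof}

\subsection{Counting the steps}
Decompose $h=\sum h^\mu$ into eigenvectors of $R$. Fix general data such that Proposition \ref{propSpec} applies and $q_\mu(h^\mu)\ne0$ for all eigenvalues $\mu\ne1$. The \emph{degree} of a rational function of $\lambda$ is its order of growth at infinity, with $\deg0=-\infty$.

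\begin{lem}\label{lemChi}
There is a periodic section $\chi$ with $Q(\chi)=0$ and $\chi(L)=1$. The periodic sections are spanned by $\psi$ and $\chi$. The values of $\chi$ have degree at most $-1$ on layer $1$ and at most $-2$ on layer $2$. Their least common denominator on these layers has degree $2n-8$ and does not vanish at $\lambda=1$.
\end{lem}

\begin{proof}
For a periodic section, \eqref{eqStrip} determines $g$ from $c$, and then determines $f$ up to a constant. For $c=1$ it gives
\[
g=\sum_{\mu\ne1}\frac{\lambda(\mu-1)}{\lambda^2-\mu}\,h^\mu.
\]
Take any solution $f$ of the second equation, and adjust its additive constant so that $Q=0$. By \eqref{eqQ},
\[
f_i=-\frac12\Bigl(y_i\cdot y_i+\frac{\nu_i\cdot\nu_i}{1-\lambda^2}\Bigr),
\]
which is periodic. This defines $\chi$. We have $\deg y_i\le-1$ and $\deg\nu_i\le0$, so $\deg f_i\le-2$.

It remains to find the poles. Write $h^1=(o\cdot v_j)$. At $\lambda=\pm1$ we have $y_i=\mp(x_i-o)$, so $\nu_i=0$ by \eqref{eqNu}. Hence $f_i$ has no pole there.

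Let $\mu\neq0,1$ be an eigenvalue. At $\lambda=\pm\sqrt\mu$, the vectors $y_i$ and $\nu_i$ have at most simple poles. The coefficient of the double pole of $f_i$ is a nonzero multiple of $q_\mu(h^\mu)$.

At $\lambda=0$ there is no pole for even $n$. For odd $n$, the vector $\nu_i$ is still regular, because $w_m\cdot\bar y_m(h^0)=0$. But $y_i$ has a simple pole, and $f_{1/2}$ has a double pole since $q_0(h^0)\ne0$.

The denominator thus has degree $4\cdot\frac{n-4}2$ for even $n$, and $4\cdot\frac{n-5}2+2$ for odd $n$. Both equal $2n-8$.
\end{proof}

Next we rule out the possibility that the two transversals merge.

\begin{lem}\label{lemReg}
If layers $1,\dots,k$ are regular and layer $k+1$ is skew, then layer $k+1$ is regular.
\end{lem}

\begin{proof}
Suppose not. The failure occurs in the same way at every position. If the spaces $\Pi_{p,k+1}$ have dimension $3$, then they are all equal. Layer $k$ then lies in their $3$-dimensional orthogonal complement, contradicting its regularity. So for each $A=\ell_{p,k}$, the space $P_A=\Pi_{p,k+1}^\perp$ is a degenerate plane containing $A$.

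Let $A,A'$ be consecutive in layer $k$, and let $B$ be the line of layer $k+1$ between them. The orthogonal complement $T$ of their three common neighbors in layer $k+1$ is a nondegenerate $3$-space. It contains both planes, so $P_A=A^\perp\cap T$ and $P_{A'}=A'^\perp\cap T$. These planes meet in a line spanned by a vector $z_B$ with $\pr{z_B}{z_B}=1$. Two successive vectors $z_B,z_{B'}$ lie in a common plane $P_A$. We can therefore choose the signs successively so that $z_{B'}-z_B\in\C A$.

Setting $\Phi^{k+1}=z_B$ and $\Phi^k=0$ on the two edges of strip $k$ at $B$ now defines a section $\eta$. It has $Q(\eta)=1$ and is periodic or antiperiodic. Its values on layers $0,1,2$ are polynomials in $\lambda$, because transport is polynomial.

If $\eta$ is antiperiodic, then $\eta(L)=0$. Equation \eqref{eqStrip} then gives $g=0$, since $\lambda^2$ is not an eigenvalue of a constant matrix. So $Q(\eta)=0$, a contradiction.

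If $\eta$ is periodic, write $\eta=\eta(L)\chi+c'\psi$. Comparing values on layer $2$ and using Lemma \ref{lemChi}, we see that $c'$ has no pole at $\lambda=1$. Then $Q(\eta)=2c'\eta(L)(1-\lambda^2)$ vanishes at $\lambda=1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propMain}]
Let $m\le\infty$ be the index of the first layer after layer $0$ that is not regular. By Lemmas \ref{lemSkew} and \ref{lemReg}, we have $m\ge3$, and if $m$ is finite then layer $m$ is a constant $L'$. We must show that $m=2n-6$.

We first prove the following statement by induction on $k$, for $2\le k\le m$.
\begin{equation}\label{eqInd}
\parbox{0.8\textwidth}{The values of $\chi$ have degree exactly $2-k$ on layer $k-2$, at most $1-k$ on layer $k-1$, and at most $-k$ on layer $k$.}
\end{equation}
The case $k=2$ is in Lemma \ref{lemChi}. Assume \eqref{eqInd} with $k<m$, so that layer $k$ is regular. Apply \eqref{eqRec} with $A$ in layer $k-1$ and $B$ in layer $k-2$. It shows that every value on layer $k-1$ has degree exactly $1-k$.

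Now consider a face, with corners $W,E=\ell_{p\mp1,k}$ and $S,N=\ell_{p,k\mp1}$. Represent $\chi$ on the edge $\{S,W\}$ by a pair $\Phi$ orthogonal to $\hat W,\hat E,\hat S,\hat N$. With respect to the splitting $\V=\Pi_{p,k}\oplus\spn(N,S)$, Lemma \ref{lemInterp} and \eqref{eqHat} give
\[
\Phi^{k+1}=Z+P,\qquad\Phi^k=Y+\lambda P,\qquad P=\frac{\chi(N)S+\chi(S)N}{\pr NS},
\]
with $Y,Z\in\Pi_{p,k}$. Therefore
\begin{equation}\label{eqFace}
0=Q(\chi)=\pr{Z-\lambda Y}{Z-\lambda Y}+(1-\lambda^2)\Bigl(\pr YY+\frac{2\chi(N)\chi(S)}{\pr NS}\Bigr).
\end{equation}

The pairings of $Y$ with the four lines spanning $\Pi_{p,k}$ are values of $\chi$ on layer $k$. So $\deg Y\le-k$. The lines $W$ and $E$, together with the four neighbors of $E$ in layer $k-1$, form a basis of $\V$, because the last five span $E^\perp$ and $\pr WE\ne0$. By Lemma \ref{lemInterp}, the pairings of $\Phi^{k+1}$ with this basis have degree at most $1-k$. So $\deg Z\le1-k$.

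Now \eqref{eqFace} gives $\deg(\chi(N)\chi(S))\le-2k$. As $\deg\chi(S)=1-k$, we get $\deg\chi(N)\le-k-1$. This completes the induction.

Let $D(\lambda)$ be the denominator of degree $2n-8$ from Lemma \ref{lemChi}. By \eqref{eqRec}, all values of $D\chi$ are polynomials. So a nonzero value of $\chi$ has degree at least $8-2n$. Comparing with \eqref{eqInd}, we conclude that $m$ is finite and $m\le2n-6$.

For the reverse inequality, define a periodic section $\psi'$ by putting $\Phi^m=L'$ and $\Phi^{m-1}=\lambda L'$ on every edge of strip $m-2$. Its values are polynomials. They vanish on layer $m-1$ and have degree at most $0$ on layer $m-2$. Applying \eqref{eqRec} downward gives $\deg\psi'(L)\le m-2$. Direct calculation gives
\[
Q(\psi')=0,\qquad Q(\psi',\chi)=(1-\lambda^2)\,\chi(L').
\]

By Lemma \ref{lemChi} and \eqref{eqPsi}, a null periodic section is a multiple of $\psi$ or of $\chi$. Suppose $\psi'=c'\psi$. Then $c'$ is a nonzero polynomial, being a value of $\psi'$ on layer $2$. Pairing with $\chi$ gives $\chi(L')=c'$, whereas $\deg\chi(L')\le-m$ by \eqref{eqInd}. So instead $\psi'=\psi'(L)\chi$ with $\psi'(L)\ne0$. Hence $D$ divides $\psi'(L)$, and $2n-8\le m-2$.
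\end{proof}

\end{document}
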